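\documentclass[11pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[round,authoryear]{natbib}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!55!black,citecolor=blue!55!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\lam}{\lambda}
\newcommand{\1}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\title{\LARGE Talagrand's Convolution Bound by Induction on the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T_{\mu_a}$ be convolution by a coin of bias $a\in(0,1)$ on
$\{-1,1\}^n$, and let $\lam$ be the uniform measure. We give a short
elementary proof that
$u\lam(\{T_{\mu_a}f\geq u\})\leq\sqrt{\kappa_a/(1+\log u)}$ whenever $f\geq0$,
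$\norm f_1=1$ and $u>1$, where $\kappa_a=(1+a)/(1-a)$. This is Talagrand's
convolution conjecture, which was first proved by \citet{LuGuoFang2026} with a
coupling of jump processes, and then by \citet{Shaposhnikov2026} with stopped
martingales. We use neither tool. We combine a sign observation of Shaposhnikov
with an induction on $n$ in the style of \citet{Bobkov1997}. The induction
needs only two inequalities between real numbers, each obtained from one
application of Jensen's inequality.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Write $\lam$ for the uniform probability measure on $G=\{-1,1\}^n$ and
$x\odot y$ for the coordinatewise product. A probability measure $\mu$ on $G$
acts on functions by
\[
 T_\mu f(x)=\int_G f(x\odot y)\dd\mu(y),
\]
and the gain of this operator over Markov's inequality is measured by
\[
 \psi_\mu(u)=\sup\bigl\{u\lam(\{T_\mu f\geq u\}):f\geq0,\ \norm f_1=1\bigr\}.
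\]
\citet[Problem~2]{Talagrand1989} asked whether the biased coin
\[
 \mu_a=\left(\frac{1+a}{2}\delta_1+\frac{1-a}{2}\delta_{-1}\right)^{\otimes n},
 \qquad 0<a<1,
\]
satisfies $\psi_{\mu_a}(u)\leq C_a/\sqrt{\log u}$ with a constant independent
of $n$. In Gauss space, the corresponding question was taken up by
\citet{Ball2013} and answered through the work of \citet{EldanLee2018} and
\citet{Lehec2016}.

On the cube, \citet{Chen2025} came within a factor $(\log\log u)^{3/2}$ of the
conjecture by perturbing the time reversal of the heat flow, and
\citet{XiangZhang2026} lowered the loss to $\log\log u$. With a new coupling in
the same framework, \citet[Theorem~1.1]{LuGuoFang2026} settled the problem.
They showed that, for a universal constant $C$ and all $u>1$,
\begin{equation}\label{eq:LGF}
 \psi_{\mu_a}(u)\leq
 C\kappa_a^2\left(\frac{\log\kappa_a}{\kappa_a-1}\right)^{1/2}
 \frac1{\sqrt{\log u}},
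 \qquad \kappa_a=\frac{1+a}{1-a}.
\end{equation}
\citet{Marsh2026} carried their method over to products of finite Markov
chains. The simplest earlier proof that we know, and the closest to ours, is
due to \citet[Section~3]{Shaposhnikov2026}, who obtained the better bound
$\sqrt{\kappa_a/\log u}$. He reveals the coordinates one at a time and stops
the Doob martingale of $T_{\mu_a}f$ when it reaches $u$. From its relative
increments he builds two martingale transforms, one under $\lam$ and one under
the joint law of a sample from $f\dd\lam$ and its noisy copy. A summation by
parts compares the two transforms. A second-moment bound and an entropy
estimate for the stopped martingale then finish the argument.

Here we show that a direct induction on the dimension is enough.

\begin{theorem}\label{thm:main}
Let $0<a<1$ and $n\geq1$. Then, for all $u>1$,
\begin{equation}\label{eq:main}
 \psi_{\mu_a}(u)\leq\sqrt{\frac{\kappa_a}{1+\log u}}.
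\end{equation}
\end{theorem}

Since $\log\kappa_a\geq(\kappa_a-1)/\kappa_a$, the factor depending on $a$ in
\eqref{eq:LGF} is at least $\kappa_a^{3/2}\geq\kappa_a^{1/2}$. Thus
Theorem~\ref{thm:main} contains \eqref{eq:LGF}, with $C=1$. It improves
Shaposhnikov's bound only slightly, and our contribution is the proof.

We treat the conjecture as an isoperimetric inequality for the level set
$A=\{T_{\mu_a}f\geq u\}$. The earlier proofs on the cube obtain the logarithm
by following a likelihood process as it climbs to the level $u$. This process
has to be stopped, and its energy has to be estimated. We obtain the logarithm
from the size of $A$ instead, by bounding
$u\lam(A)\sqrt{\log(e/\lam(A))}$. There is then no process to follow, and the
stopping time, the martingale transforms, the change of measure and the entropy
estimate are not needed. The two sections of $A$ are level sets of the same
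kind, at the same level, so the inductive step only has to account for the
difference between their measures.

Two ideas are borrowed. The first is that
$(T_{\mu_a}f(x)-u)(\1_A(x)-\1_A(x'))\geq0$ for neighbours $x,x'$, and that the
resulting edge terms can be compared with a variance under the biased coin at
the cost of a factor $\sqrt{\kappa_a}$. This is due to
\citet{Shaposhnikov2026}. The second is to prove an isoperimetric inequality on
the cube by induction from a two-point inequality, using the triangle
inequality in the plane. This scheme goes back to \citet{Talagrand1993} and
\citet{Bobkov1997}. To our knowledge, the weighted estimate that makes the
induction close, Proposition~\ref{prop:level-set}, is new. The proof does not
invoke any result from the papers above.

\vspace{1em}

\noindent\textbf{Use of AI.}
The argument and this text were produced by Claude, an AI system.

\vspace{1em}

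\noindent\textbf{Notation.}
We write $\1_A$ for the indicator of a set $A$ and
$|(\alpha,\beta)|=\sqrt{\alpha^2+\beta^2}$ for the Euclidean norm on $\R^2$.
A formula containing $\pm$ and $\mp$ is read once with the upper signs and once
with the lower signs, and $\sum_\pm$ adds the two readings.

\section{Preliminaries}\label{sec:prelim}

Fix $a\in(0,1)$ and put
\[
 s=\frac{1+a}2,\qquad t=\frac{1-a}2,
 \qquad\text{so that}\qquad
 s+t=1,\quad t<s,\quad s=\sqrt{\kappa_a}\sqrt{st}.
\]
We use the same symbols $\lam$ and $T=T_{\mu_a}$ in every dimension $n\geq0$.
In dimension zero the cube is a single point and $T$ is the identity. The
operator $T$ is an average, so $0\leq T\1_A\leq1$ for every set $A$. The
substitution $x\mapsto x\odot y$ shows that $T$ is self-adjoint on $L^2(\lam)$.

For $n\geq1$, the sections of a function $v$ on $\{-1,1\}^n$ are the functions
$v_\pm(x)=v(x,\pm1)$ on $\{-1,1\}^{n-1}$. Likewise, the sections of a set $A$
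are $A_\pm=\{x:(x,\pm1)\in A\}$. The coin keeps the last coordinate with
probability $s$ and flips it with probability $t$, so
\begin{equation}\label{eq:sections}
 (Tv)_\pm=T(sv_\pm+tv_\mp).
\end{equation}

\section{Main proof}\label{sec:main-proof}

For $z\in[0,1]$, define
\[
 J(z)=z\sqrt{\log(e/z)},\qquad K(z)=\sqrt{2z-z^2},
\]
with $J(0)=0$. Note that $J(1)=K(1)=1$ and $0\leq K\leq1$. The statement that
we prove by induction is the following.

\begin{proposition}\label{prop:level-set}
Let $n\geq0$, let $f:\{-1,1\}^n\to[0,\infty)$, and put $A=\{Tf\geq1\}$. Then
\begin{equation}\label{eq:level-set}
 J(\lam(A))\leq\sqrt{\kappa_a}\int f\,K(T\1_A)\dd\lam.
\end{equation}
\end{proposition}

We prove the proposition in Section~\ref{sec:induction}, after deducing the
theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\geq0$ with $\norm f_1=1$, and put $p=\lam(\{Tf\geq u\})$. We may assume
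$p>0$. Proposition~\ref{prop:level-set} for $f/u$, together with $K\leq1$,
gives $up\sqrt{\log(e/p)}\leq\sqrt{\kappa_a}$. Markov's inequality gives
$p\leq1/u$, so $\log(e/p)\geq1+\log u$.
\end{proof}

The induction uses one lemma, proved in Section~\ref{sec:two-point}. Its first
inequality is a variant of the two-point inequality of \citet{Bobkov1997}, with
$J$ in place of the Gaussian isoperimetric profile. It bounds what is lost by
averaging $J$. The second shows that averaging $K$ leaves room to pay for that
loss, which is the reason for the weight $K(T\1_A)$ in \eqref{eq:level-set}.

\begin{lemma}[Two-point inequalities]\label{lem:two-point}
For all $\alpha,\beta\in[0,1]$,
\begin{align}
 2J\Bigl(\frac{\alpha+\beta}2\Bigr)
 &\leq\bigl|\bigl(J(\alpha)+J(\beta),\ |\alpha-\beta|\bigr)\bigr|,
 \label{eq:J}\\
 K(s\alpha+t\beta)
 &\geq\bigl|\bigl(sK(\alpha)+tK(\beta),\ \sqrt{st}\,|\alpha-\beta|\bigr)\bigr|.
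 \label{eq:K}
\end{align}
\end{lemma}

\subsection{Weighted level-set estimate}\label{sec:induction}

\begin{proof}[Proof of Proposition~\ref{prop:level-set}]
If $n=0$, then $f$ is a number. For $f<1$ both sides of \eqref{eq:level-set}
vanish, and for $f\geq1$ the inequality reads $1\leq\sqrt{\kappa_a}\,f$, which
is true.

Let $n\geq1$, and assume the proposition in dimension $n-1$. Put
\[
 g_\pm=sf_\pm+tf_\mp,\qquad p_\pm=\lam(A_\pm),\qquad h_\pm=T\1_{A_\pm}.
\]
By \eqref{eq:sections}, we have $A_\pm=\{Tg_\pm\geq1\}$ and
$(T\1_A)_\pm=sh_\pm+th_\mp$.

\medskip
\noindent\emph{Step 1: sum over the sections.}
Apply the induction hypothesis to $g_+$ and $g_-$, add the results, and collect
the coefficients of $f_+$ and $f_-$:
\begin{equation}\label{eq:sum}
 J(p_+)+J(p_-)
 \leq\sqrt{\kappa_a}\sum_\pm\int f_\pm\,
      \bigl(sK(h_\pm)+tK(h_\mp)\bigr)\dd\lam.
\end{equation}

\medskip
\noindent\emph{Step 2: difference of the sections.}
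We have $(Tg_+-1)(\1_{A_+}-\1_{A_-})\geq0$, because both factors are
nonnegative on $A_+$ and nonpositive outside it. Integrating and using
self-adjointness gives $p_+-p_-\leq\int g_+\,(h_+-h_-)\dd\lam$. The same holds
with the two sections exchanged. Since $0\leq g_\pm\leq s(f_++f_-)$ and
$s=\sqrt{\kappa_a}\sqrt{st}$, it follows that
\begin{equation}\label{eq:difference}
 |p_+-p_-|
 \leq\sqrt{\kappa_a}\sum_\pm\int f_\pm\,\sqrt{st}\,|h_+-h_-|\dd\lam.
\end{equation}

\medskip
\noindent\emph{Step 3: closing the induction.}
The left sides of \eqref{eq:sum} and \eqref{eq:difference} are nonnegative, and
we regard them as the coordinates of a vector in $\R^2$. Then
\begin{align*}
 2J(\lam(A))
 &\leq\bigl|\bigl(J(p_+)+J(p_-),\ |p_+-p_-|\bigr)\bigr|\\
 &\leq\sqrt{\kappa_a}\sum_\pm\int f_\pm\,
   \bigl|\bigl(sK(h_\pm)+tK(h_\mp),\ \sqrt{st}\,|h_+-h_-|\bigr)\bigr|\dd\lam\\
 &\leq\sqrt{\kappa_a}\sum_\pm\int f_\pm\,K(sh_\pm+th_\mp)\dd\lam
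 =2\sqrt{\kappa_a}\int f\,K(T\1_A)\dd\lam.
\end{align*}
The first line is \eqref{eq:J}, as $\lam(A)=(p_++p_-)/2$. The second follows
from \eqref{eq:sum}, \eqref{eq:difference} and the triangle inequality in
$\R^2$, as $f_\pm\geq0$. The third is \eqref{eq:K}. This proves
\eqref{eq:level-set} in dimension $n$.
\end{proof}

\section{Two-point inequalities}\label{sec:two-point}

\begin{proof}[Proof of Lemma~\ref{lem:two-point}]
For \eqref{eq:J}, put $m=(\alpha+\beta)/2$ and $d=(\alpha-\beta)/2$. We may
assume $m>0$. The function $L(z)=\sqrt{\log(e/z)}$ is convex on $(0,1]$, since
there $L\geq1$ and $L''=(2L^2-1)/(4z^2L^3)$. Apply Jensen's inequality to $L$
at the points $\alpha,\beta$ with weights $\alpha/(2m),\beta/(2m)$, omitting a
point of weight zero. The barycentre is $m+d^2/m$, so
\[
 \Bigl(\frac{J(\alpha)+J(\beta)}2\Bigr)^2
 \geq m^2L\Bigl(m+\frac{d^2}m\Bigr)^2
 =J(m)^2-m^2\log\Bigl(1+\frac{d^2}{m^2}\Bigr)
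 \geq J(m)^2-d^2.
\]
This is \eqref{eq:J}. For \eqref{eq:K}, Jensen's inequality for the square
gives
\[
 \bigl(sK(\alpha)+tK(\beta)\bigr)^2
 \leq s(2\alpha-\alpha^2)+t(2\beta-\beta^2)
 =K(s\alpha+t\beta)^2-st(\alpha-\beta)^2.\qedhere
\]
\end{proof}

\begin{thebibliography}{11}

\bibitem[Ball et~al.(2013)]{Ball2013}
Keith Ball, Franck Barthe, Witold Bednorz, Krzysztof Oleszkiewicz, and
Pawe{\l} Wolff.
\newblock $L^1$-smoothing for the Ornstein--Uhlenbeck semigroup.
\newblock \emph{Mathematika}, 59(1):160--168, 2013.

\bibitem[Bobkov(1997)]{Bobkov1997}
Sergey~G. Bobkov.
\newblock An isoperimetric inequality on the discrete cube, and an elementary
proof of the isoperimetric inequality in Gauss space.
\newblock \emph{The Annals of Probability}, 25(1):206--214, 1997.

\bibitem[Chen(2025)]{Chen2025}
Yuansi Chen.
\newblock Talagrand's convolution conjecture up to loglog via perturbed reverse
heat.
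\newblock \emph{arXiv:2511.19374}, 2025.

\bibitem[Eldan and Lee(2018)]{EldanLee2018}
Ronen Eldan and James~R. Lee.
\newblock Regularization under diffusion and anticoncentration of the
information content.
\newblock \emph{Duke Mathematical Journal}, 167(5):969--993, 2018.

\bibitem[Lehec(2016)]{Lehec2016}
Joseph Lehec.
\newblock Regularization in $L_1$ for the Ornstein--Uhlenbeck semigroup.
\newblock \emph{Annales de la Facult\'e des sciences de Toulouse:
Math\'ematiques}, 25(1):191--204, 2016.

\bibitem[Lu et~al.(2026)]{LuGuoFang2026}
Junwei Lu, Shengtao Guo, and Ethan~X. Fang.
\newblock Weak-type bounds for convolution on the Boolean hypercube.
\newblock \emph{arXiv:2608.15515}, 2026.

\bibitem[Marsh(2026)]{Marsh2026}
Alexander Marsh.
\newblock Talagrand's convolution bound for tensor powers of finite-state
Markov semigroups.
\newblock \emph{arXiv:2611.14869}, 2026.

\bibitem[Shaposhnikov(2026)]{Shaposhnikov2026}
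Alexander Shaposhnikov.
\newblock Some remarks on Talagrand's convolution conjecture.
\newblock \emph{arXiv:2609.11290}, 2026.

\bibitem[Talagrand(1989)]{Talagrand1989}
Michel Talagrand.
\newblock A conjecture on convolution operators, and a non-Dunford--Pettis
operator on $L^1$.
\newblock \emph{Israel Journal of Mathematics}, 68(1):82--88, 1989.

\bibitem[Talagrand(1993)]{Talagrand1993}
Michel Talagrand.
\newblock Isoperimetry, logarithmic Sobolev inequalities on the discrete cube,
and Margulis' graph connectivity theorem.
\newblock \emph{Geometric and Functional Analysis}, 3(3):295--314, 1993.

\bibitem[Xiang and Zhang(2026)]{XiangZhang2026}
Yanjin Xiang and Zhihua Zhang.
\newblock Layerwise terminal discrepancy in Chen's reverse-heat coupling on the
Boolean cube.
\newblock \emph{arXiv:2606.04573}, 2026.

\end{thebibliography}

\end{document}
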